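\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\title{Explicit Isotopes and Coordinate Algebras of the Split Albert Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Zor}{\operatorname{Zor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
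\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}

\begin{abstract}
Alsaody proved that over a commutative ring, the split Albert algebra can have a non-split isotope, can arise from non-isomorphic compositions of quadratic forms, and can have coordinate algebras with non-isometric norms. His proofs use homotopy groups of exceptional Lie groups. We give short proofs by explicit examples, in which the only substantial input is complex Bott periodicity.

We first write down a non-split isotope over the $9$-dimensional affine quadric. We then show that tensoring the vector entries of a Zorn algebra with a line bundle $L$ leaves its Albert algebra unchanged if $L\oplus L\oplus L$ is free. This produces an octonion algebra $C$ for which $H_3(C)$ is split although $C$ is not even stably free as a module, and the remaining two results follow.
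\end{abstract}
\maketitle

\section{Introduction}
The basic examples of Albert algebras are the Jordan algebras $H_3(C)$ of hermitian $3\times3$-matrices over an octonion algebra $C$. Over a field they are rigid in two ways. Every isotope of the split Albert algebra is split, and by the theorem of Albert and Jacobson \cite{AJ}, $H_3(C)$ determines $C$. We refer to \cite{P2} and \cite{GPR} for these facts and for the theory over rings.

Gille \cite{G} discovered that topology can be used to disprove such statements over rings, and showed in this way that octonion algebras are not determined by their norms; see also \cite{AG} and \cite{AHW}. Alsaody \cite{Als} carried the method over to Albert algebras. Naming groups by their types, he proved that the torsors
\[
\xymatrix@R-10pt{\mathrm E_6\ar[d]^{\mathrm F_4}&\mathrm F_4\ar[d]^{\mathrm D_4}&\mathrm F_4\wedge^{\mathrm G_2}\mathrm D_4\ar[d]^{\mathrm D_4}\\
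\mathrm E_6/\mathrm F_4&\mathrm F_4/\mathrm D_4&\mathrm F_4/\mathrm G_2}
\]
are non-trivial. The first yields a non-split isotope of the split Albert algebra \cite[Theorem 2.6]{Als}. The second yields non-isomorphic compositions of quadratic forms that both give the split Albert algebra \cite[Theorem 3.15]{Als}. The third yields octonion algebras with non-isometric norms and isomorphic algebras of hermitian matrices \cite[Theorem 4.2 and Corollary 4.4]{Als}. In each case one must identify the group schemes and their quotients, and then appeal to the computations of Bott--Samelson \cite{BS} and Mimura \cite{Mi}. The groups needed include $\pi_8(\mathrm F_4)$, $\pi_8(\mathrm E_6)$, $\pi_{14}(\mathrm F_4)$ and $\pi_{14}(\mathrm{Spin}_8)$. We know of no other proofs of these three results.

Here we prove all three directly. We keep Gille's idea of detecting algebraic non-triviality on a compact space of points, but apply it to one matrix and one vector bundle. No structure theory or topology of exceptional groups is needed, and no result of \cite{Als} is used. The descriptions in \cite{Als} of isotopes and compositions as twists are a separate matter, which we do not revisit.

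Section \ref{S2} treats isotopes. If the $p$-isotope of the split Albert algebra is split, then the operator $U_p$ has the form $h^\dagger h$, where $\dagger$ is a transposition. We take $p$ to depend on a point of the $9$-sphere in such a way that $U_p$ is essentially Clifford multiplication. Then $U_p$ generates $\pi_9(\GL_{27}(\C))\simeq\Z$, whereas the class of $h^\dagger h$ is even. Clifford multiplication is a well-known source of symmetric forms on spheres and quadrics; see \cite{ABS}, and \cite{AF} and \cite{X} for recent algebraic uses. What we add is that such a form occurs in the trace form of an isotope.

In Section \ref{S3} we consider the Zorn algebra $\Zor(P)$ of a projective module $P$ of rank $3$. The norm of $H_3(\Zor(P))$ can be written in terms of linear maps between $P$ and $R^3$. This is a form of the first Tits construction, and the fact that $H_3(\Zor(P))$ arises from that construction is known \cite[Proposition 4]{Pu}; behind it is the classical subgroup $(\mathrm{SL}_3\times\mathrm{SL}_3)/\mu_3$ of $\mathrm F_4$. We observe that, as linear maps are unaffected by tensoring with a line bundle $L$, one has $H_3(\Zor(P\otimes L))\simeq H_3(\Zor(P))$ whenever $L^{\oplus3}$ is free.

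In Section \ref{S4} we take $P$ to be the module on the quadric $\mathrm G_2/\mathrm{SL}_3$ (cf.\ \cite{AHW}) that gives the usual almost complex structure on the $6$-sphere, and $L$ to be $\mathcal O(1)$ on $\PGL_3$. Then $\Zor(P)$ is split, while a short computation in $K$-theory shows that $\Zor(P\otimes L)$ is not stably free. This settles the second and third results at once, in a stronger form: the split Albert algebra does not determine even the underlying module of its coordinate algebra.

\subsection{Preliminaries on Albert Algebras}
Rings are commutative and unital, and an $R$-ring is such a ring over $R$. We work over $\C$-rings, and $i=\sqrt{-1}$ always denotes the scalar. We write $\Oc$ for the real division octonion algebra and $O=\Oc\otimes_\R\C$ for the complex one, which is split. The norm, trace and involution of an octonion algebra are denoted by $n$, $t$ and $c\mapsto\bar c$. The polar form of a quadratic form $q$ is $q(x,y)=q(x+y)-q(x)-q(y)$.

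Let $C$ be an octonion algebra over a $\C$-ring $R$. The algebra $H_3(C)$ consists of the matrices
\begin{equation}\label{matrix}
x=\begin{pmatrix}\alpha_1&c_3&\bar c_2\\ \bar c_3&\alpha_2&c_1\\ c_2&\bar c_1&\alpha_3\end{pmatrix},\qquad \alpha_j\in R,\ c_j\in C,
\end{equation}
with the product $M_xy=x\bullet y=\frac12(xy+yx)$ and the $U$-operator $U_x=2M_x^2-M_{x\bullet x}$. Its trace form $T(x,y)=\tr(x\bullet y)$ is non-singular, and its cubic norm is
\begin{equation}\label{norm}
N(x)=\alpha_1\alpha_2\alpha_3-\sum_j\alpha_jn(c_j)+t((c_1c_2)c_3).
\end{equation}
The \emph{split} Albert algebra over $R$ is $H_3(O_R)$, where $O_R=O\otimes_\C R$. If $N(p)$ is invertible, the \emph{isotope} $A^{(p)}$ of $A=H_3(C)$ is the module $A$ with unity $p^{-1}$ and $U$-operator $x\mapsto U_xU_p$.

\begin{Rk}\label{Rnorm}
A linear bijection of Albert algebras that preserves $N$ and $1$ is an isomorphism. Indeed, $N$ and $1$ determine in turn the trace form, the adjoint $\sharp$ and the $U$-operator, through the standard formulae
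\begin{gather*}
T(x,y)=\partial_xN(1)\,\partial_yN(1)-\partial_x\partial_yN(1),\qquad T(x^\sharp,y)=\partial_yN(x),\\
U_xy=T(x,y)x-\big((x^\sharp+y)^\sharp-x^{\sharp\sharp}-y^\sharp\big).
\end{gather*}
\end{Rk}

\subsection{Preliminaries on Vector Bundles}
Let $S$ be a finitely generated $\C$-ring and $\Omega$ a compact set of complex points of $\Spec S$. A finitely generated projective $S$-module defines a complex vector bundle on $\Omega$, compatibly with sums, tensor products and duals. We write $K(\Omega)$ for the topological $K$-ring.

Apart from basic properties of Chern classes, we use Bott periodicity in the following two textbook forms.
\begin{enumerate}
\item[(B1)] The group $\widetilde K(\Sph^6)$ is infinite cyclic. If $\beta$ is a generator and $\Omega$ is a compact Hausdorff space, then $K(\Sph^6\times\Omega)$ is a free $K(\Omega)$-module with basis $1,\beta$. See \cite[Chapter II]{At}.
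\item[(B2)] For $r\geq5$ we have $\pi_9(\GL_r(\C))\simeq\Z$, compatibly with stabilisation. If $\mu:\R^{10}\to\End(\C^{16})$ is $\R$-linear and $\mu(\xi)^*\mu(\xi)=|\xi|^2\,\Id$ for all $\xi$, then the restriction of $\mu$ to $\Sph^9$ generates $\pi_9(\GL_{16}(\C))$.
\end{enumerate}
The last statement is the description of the Bott generator by an irreducible graded Clifford module \cite[Theorem 11.5]{ABS}. Indeed, the operators $\left(\begin{smallmatrix}0&-\mu(\xi)^*\\ \mu(\xi)&0\end{smallmatrix}\right)$ make $\C^{32}$ a graded module over the complex Clifford algebra of $\R^{10}$. That algebra is $\End(\C^{32})$, so the module is irreducible.

Since $\GL_r(\C)$ is a connected group, we may ignore base points, and the pointwise product of maps induces the addition in $\pi_9$.

\section{Isotopes, Trace Forms and Clifford Multiplication}\label{S2}
\subsection{Trace Forms}
We first record the standard effect of isotopy on the trace form. Let $S$ be a $\C$-ring and $A=H_3(O_S)$, and let $h^\dagger$ denote the adjoint of $h\in\End_S(A)$ with respect to $T$.

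\begin{Lma}\label{Ltrace}
If $h:A^{(p)}\to A$ is an isomorphism, then $U_p=h^\dagger h$.
\end{Lma}

\begin{proof}
Put $V_{x,y}z=(U_{x+z}-U_x-U_z)y$, so that $V_{x,y}=2(M_{x\bullet y}+[M_x,M_y])$. The operator $M_z$ has trace $1+16\cdot\frac12=9$ if $z$ is a diagonal matrix unit, and trace $0$ if $z$ has zero diagonal. Hence $\tr V_{x,y}=18\,T(x,y)$.

The corresponding operator of $A^{(p)}$ is $V_{x,U_py}$. Thus $hV_{x,U_py}h^{-1}=V_{hx,hy}$, and taking traces gives $T(x,U_py)=T(hx,hy)$.
\end{proof}

\subsection{A Non-Split Isotope}
Let
\[S=\C[a,b,u_0,\dots,u_7]/(a^2+b^2+u_0^2+\dots+u_7^2-1).\]
This is a smooth $\C$-ring, and the real solutions of its equation form $\Sph^9$. Let $u\in O_S$ have coordinates $u_0,\dots,u_7$ in an orthonormal basis of $\Oc$, and set
\[
v=\begin{pmatrix}a+ib&iu\\ i\bar u&a-ib\end{pmatrix},\qquad
p=\begin{pmatrix}1&0\\0&v\end{pmatrix}\in H_3(O_S).
\]
Then $N(p)=a^2+b^2+n(u)=1$.

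\begin{Thm}\label{Tisotope}
The split Albert algebra over $S$ is not isomorphic to its $p$-isotope.
\end{Thm}

\begin{proof}
Evaluation at $\xi=(a,b,u)\in\Sph^9$ turns $U_p$ into a map $\Sph^9\to\GL(H_3(O))=\GL_{27}(\C)$. We claim that this map generates $\pi_9$.

The entries of $p$ lie in $\C[u]$, and any two octonions generate an associative algebra. Hence $U_px=pxp$, with no need for brackets. Split $x\in H_3(O)$ into its upper left entry $\alpha$, the rest $y\in O^2$ of its first column, and its lower right block $z\in H_2(O)$. Then
\[U_p(\alpha,y,z)=(\alpha,\ vy,\ vzv).\]
The first block of this operator is constant.

The second block is $\mu(\xi)=a+iW$, where $W$ is the complexification of the operator
\[(y_1,y_2)\mapsto(by_1+uy_2,\ \bar uy_1-by_2)\]
on the Euclidean space $\Oc^2$. This operator is symmetric, and its square is $b^2+n(u)$. Thus $\mu$ is linear in $\xi\in\R^{10}$ and $\mu(\xi)^*\mu(\xi)=a^2+W^2=|\xi|^2$. By (B2), the second block is a generator.

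For the third block, let $q$ be the determinant on $H_2(O)$ and put $\tilde z=\tr(z)1-z$. Then $z\tilde z=\tilde zz=q(z)1$ and $q(v)=1$. Polarising gives $vz+\tilde z\tilde v=q(v,\tilde z)1$, and multiplying by $v$ on the right gives
\[vzv=-\big(\tilde z-q(v,\tilde z)v\big).\]
So the third block is the constant map $z\mapsto-\tilde z$ followed by the reflection in $v$. For $0\leq s\leq1$, the operator
\[z\mapsto z-\tfrac12(1-e^{i\pi s})\,q(v,z)\,v\]
multiplies $v$ by $e^{i\pi s}$ and fixes $v^\perp$. These invertible operators join the identity to the reflection, continuously in $\xi$. The third block is therefore null-homotopic, and the claim follows.

Suppose now that the isotope is split. By Lemma \ref{Ltrace}, $U_p=h^\dagger h$ for a continuous map $h:\Sph^9\to\GL_{27}(\C)$. As $\dagger$ is a homeomorphism of $\GL_{27}(\C)$, it acts on $\pi_9\simeq\Z$ by $\pm1$. Hence $[U_p]=\pm[h]+[h]$ is even, contradicting the claim.
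\end{proof}

\begin{Rk}
The isotope has norm $N(p)N=N$ and unity $p^{-1}$. By Remark \ref{Rnorm}, no isometry of $N$ over $S$ maps $1$ to $p^{-1}$. So the first torsor in the introduction, which is the orbit map from the isometry group of $N$ to the variety $N=1$, has no section.
\end{Rk}

\section{Zorn Algebras and Line Bundles}\label{S3}
\subsection{Zorn Algebras}
Let $R$ be a $\C$-ring. By an \emph{oriented module} we mean a projective $R$-module $P$ of rank $3$ with an isomorphism $\theta:\bigwedge^3P\to R$. We give $R^3$ the standard orientation and $P^*$ the dual orientation $\theta^*$. A linear map between oriented modules has a determinant in $R$. Cross products $P\times P\to P^*$ and $P^*\times P^*\to P$ are defined by
\[
\langle u_3,u_1\times u_2\rangle=\theta(u_1\wedge u_2\wedge u_3),\qquad
\langle w_1\times w_2,w_3\rangle=\theta^*(w_1\wedge w_2\wedge w_3).
\]
The \emph{Zorn algebra} $\Zor(P)$ is the module $R\oplus P\oplus P^*\oplus R$ with the product
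\[
\begin{pmatrix}a&u\\ w&b\end{pmatrix}\begin{pmatrix}a'&u'\\ w'&b'\end{pmatrix}=
\begin{pmatrix}aa'-\langle u,w'\rangle&au'+b'u+w\times w'\\ a'w+bw'+u\times u'&bb'-\langle u',w\rangle\end{pmatrix}.
\]
It is an octonion algebra with norm $ab+\langle u,w\rangle$ and trace $a+b$, and it is split if $P=R^3$; see \cite[\S3]{P1} or \cite[\S2.1]{AHW}.

\begin{Rk}\label{Rpeirce}
We need the Peirce decomposition of an octonion algebra $C$ \cite[Theorem 3.5 and its proof]{P1}. If $e\in C$ has trace $1$ and norm $0$, then $P=eC\bar e$ is projective of rank $3$, and there are an orientation of $P$ and an isomorphism $C\simeq\Zor(P)$ that takes $e$ to $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and is the identity on $P$. Explicitly, the polar form of $n$ identifies $\bar eCe$ with $P^*$, and $\theta(u_1\wedge u_2\wedge u_3)=-t((u_1u_2)u_3)$. We use this only over a smooth $\C$-ring. There it can be checked at each complex point, where it is Zorn's classical description of $O$.
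\end{Rk}

For oriented modules $P$ and $Q$, consider the module
\[J(P,Q)=\End(Q)\oplus\Hom(Q,P)\oplus\Hom(P,Q)\]
with the base point $(\Id,0,0)$ and the cubic form
\begin{equation}\label{tits}
N(X,Y,Z)=\det X-\det Y-\det Z-\tr(XZY).
\end{equation}

\begin{Lma}\label{Ltits}
There is a linear bijection $H_3(\Zor(P))\to J(P,R^3)$ that preserves the base points and the cubic forms.
\end{Lma}

\begin{proof}
Write $x$ as in \eqref{matrix}, with $c_j=\left(\begin{smallmatrix}a_j&u_j\\ w_j&b_j\end{smallmatrix}\right)$. Let
\[X=\begin{pmatrix}\alpha_1&a_3&b_2\\ b_3&\alpha_2&a_1\\ a_2&b_1&\alpha_3\end{pmatrix},\]
let $Y:R^3\to P$ send the standard basis to $u_1,u_2,u_3$, and let $Z:P\to R^3$ have components $w_1,w_2,w_3$. The map $x\mapsto(X,Y,Z)$ is a linear bijection taking $1$ to $(\Id,0,0)$. The multiplication rule gives
\begin{align*}
t((c_1c_2)c_3)={}&a_1a_2a_3+b_1b_2b_3-\det Y-\det Z\\
&-a_3\langle u_1,w_2\rangle-a_1\langle u_2,w_3\rangle-a_2\langle u_3,w_1\rangle\\
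&-b_3\langle u_2,w_1\rangle-b_1\langle u_3,w_2\rangle-b_2\langle u_1,w_3\rangle.
\end{align*}
Insert this and $n(c_j)=a_jb_j+\langle u_j,w_j\rangle$ into \eqref{norm}. The terms not involving any $u_j$ or $w_j$ add up to $\det X$. The terms containing a pairing add up to $-\sum_{j,k}X_{jk}\langle u_j,w_k\rangle=-\tr(XZY)$. This gives \eqref{tits}.
\end{proof}

\subsection{Twisting by a Line Bundle}
The form \eqref{tits} involves only linear maps, which has the following consequence.

\begin{Prp}\label{Ptwist}
Let $P$ be an oriented module and $L$ an invertible module such that $L^{\oplus3}$ is free. Then $P\otimes L$ has an orientation for which
\[H_3(\Zor(P\otimes L))\simeq H_3(\Zor(P)).\]
\end{Prp}

\begin{proof}
Choose an isomorphism $\gamma:R^3\otimes L\to R^3$. Its third exterior power is an isomorphism $L^{\otimes3}\to R$. Use this to orient $Q\otimes L$ for every oriented $Q$, via $\bigwedge^3(Q\otimes L)=\bigwedge^3Q\otimes L^{\otimes3}$. By construction, $\gamma$ preserves orientations.

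The operation $f\mapsto f\otimes\Id_L$ is bijective on linear maps, and it preserves identities, composition, traces and determinants. We obtain linear bijections
\[J(P,R^3)\simeq J(P\otimes L,R^3\otimes L)\simeq J(P\otimes L,R^3),\]
the second induced by $\gamma$, which preserve base points and cubic forms. Now apply Lemma \ref{Ltits} and Remark \ref{Rnorm}.
\end{proof}

\section{Non-Free Coordinate Algebras and $\mathrm D_4$-torsors}\label{S4}
\subsection{A Non-Free Coordinate Algebra}
Consider the smooth $\C$-rings
\[R_1=\C[v_1,\dots,v_7]/(v_1^2+\dots+v_7^2-1),\qquad R_2=\C[\PGL_3].\]
Their spectra contain the compact sets $\Sph^6$ and $\PU(3)$, respectively.

\begin{Thm}\label{Tmain}
Over the smooth $\C$-ring $S=R_1\otimes_\C R_2$ there is an octonion algebra $C$ such that $H_3(C)$ is split and the $S$-module $C$ is not stably free. In particular, $H_3(C)\simeq H_3(O_S)$, while the norms of $C$ and $O_S$ are not isometric.
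\end{Thm}

The two factors of $S$ supply the modules $P$ and $L$ of Proposition \ref{Ptwist}.

\begin{Lma}\label{LP}
There is an oriented $R_1$-module $P$ such that $\Zor(P)$ is split and, in $K(\Sph^6)$,
\[[P]=3+m\beta,\qquad [P^*]=3-m\beta,\qquad\text{with } m\in\{\pm1,\pm2\}.\]
\end{Lma}

\begin{proof}
Let $v\in O_{R_1}$ have coordinates $v_1,\dots,v_7$ in an orthonormal basis of $1^\perp\subset\Oc$. Then $e=\frac12(1+iv)$ has trace $1$ and norm $0$. By Remark \ref{Rpeirce}, $O_{R_1}\simeq\Zor(P)$ with $P=eO_{R_1}\bar e$. Write $[P]=3+m\beta$ with $m\in\Z$. As $\Zor(P)$ is free, $[P^*]=3-m\beta$.

At a point $v\in\Sph^6$, the fibre $P_v\subset O=\Oc\oplus i\Oc$ is totally isotropic. It is orthogonal to $e$ and $\bar e$, hence to $1$ and $v$. Taking real parts therefore maps $P_v$ to $\{1,v\}^\perp\subset\Oc$, which is the tangent space of $\Sph^6$ at $v$. This map is injective, since $n(iy)=-n(y)\neq0$ for $0\neq y\in\Oc$, and so it is bijective by dimension.

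Thus the real bundle underlying $P$ is the tangent bundle of $\Sph^6$. Since the top Chern class is the Euler class, $c_3(P)=\pm\chi(\Sph^6)=\pm2$ in $H^6(\Sph^6,\Z)=\Z$. On $\Sph^6$ the classes $c_1$ and $c_2$ vanish, so $c_3$ is additive, and $m\,c_3(\beta)=\pm2$.
\end{proof}

\begin{Lma}\label{LL}
There is an invertible $R_2$-module $L$ such that $L^{\oplus3}$ is free, and such that $L^{\otimes k}$ is topologically non-trivial on $\PU(3)$ whenever $3\nmid k$.
\end{Lma}

\begin{proof}
Let $g=(g_{jl})$ be the generic $3\times3$-matrix. Then $R_2$ is the part of degree $0$ of $\C[g_{jl},(\det g)^{-1}]$. Let $L$ be the part of degree $1$, that is, the restriction of $\mathcal O(1)$ to $\PGL_3\subset\mathbb P^8$. The entries of $g$ and $g^{-1}$ have degrees $1$ and $-1$, so multiplication by $g$ is an isomorphism $R_2^3\to L^{\oplus3}$.

A trivialisation of $L^{\otimes k}$ on $\PU(3)$ is a continuous map $f:\mathrm U(3)\to\C^*$ with $f(\lambda g)=\lambda^kf(g)$ for $|\lambda|=1$. It takes the loop $\lambda\mapsto\lambda\,\Id$ to a loop of winding number $k$. The former loop is divisible by $3$ in $\pi_1(\mathrm U(3))$, because the determinant identifies this group with $\Z$. Hence $3\mid k$.
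\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Extend $P$ and $L$ to $S$ and set
\[C=\Zor(P\otimes L),\]
with the orientation of Proposition \ref{Ptwist}. By that proposition and Lemma \ref{LP}, $H_3(C)$ is split. In $K(\Sph^6\times\PU(3))$ we have, with $\ell=[L]$,
\begin{align*}
[C]&=2+(3+m\beta)\ell+(3-m\beta)\ell^{-1}\\
&=(2+3\ell+3\ell^{-1})+m(\ell-\ell^{-1})\beta.
\end{align*}
If $C$ were stably free, this would equal $8$. By (B1), we would then have $m(\ell-\ell^{-1})=0$ in $K(\PU(3))$. Taking determinant line bundles, $L^{\otimes2m}$ would be trivial on $\PU(3)$. Since $3\nmid2m$, this contradicts Lemma \ref{LL}.
\end{proof}

\subsection{Compositions and Torsors}
It remains to translate Theorem \ref{Tmain} into the language of \cite{Als}. There, a \emph{composition} $\calM$ of rank $8$ consists of three non-singular quadratic spaces $(C_j,q_j)$ of rank $8$ and a bilinear map $*:C_3\times C_2\to C_1$ with $q_1(x*y)=q_3(x)q_2(y)$. An isomorphism of compositions is a triple of isometries compatible with $*$. The algebra $H(\calM,\bone)$ is defined by the norm \eqref{norm}, with $q_j(c_j)$ in place of $n(c_j)$ and $q_1(c_3*c_2,c_1)$ in place of the last term. An octonion algebra $C$ gives a composition $\calM_C$, with $C_j=C$ and $x*y=\bar x\bar y$, and $H(\calM_C,\bone)=H_3(C)$.

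\begin{Cor}\label{Ccomp}
There are a smooth $\C$-ring $S$ and a composition $\calM\not\simeq\calM_{O_S}$ over $S$ such that $H(\calM,\bone)\simeq H_3(O_S)$.
\end{Cor}

\begin{proof}
Take $\calM=\calM_C$ with $C$ as in Theorem \ref{Tmain}. Its three modules are not free.
\end{proof}

A smooth $\C$-ring is also a smooth $\R$-ring, and $O_S=\Oc\otimes_\R S$. So Theorem \ref{Tmain} contains \cite[Corollary 4.4]{Als}. For the statement about torsors, consider the real group schemes
\[\bG=\Aut(\Oc)\ \subset\ \bD=\Aut(\calM_\Oc)\ \subset\ \bF=\Aut(H_3(\Oc)).\]
Here $\bG$ is embedded diagonally, and a triple in $\bD$ acts on the entries $c_1,c_2,c_3$ of \eqref{matrix}. Quotients and torsors are taken in the fppf topology.

\begin{Cor}\label{Ctorsor}
The $\bD$-torsors $\bF\wedge^{\bG}\bD\to\bF/\bG$ and $\bF\to\bF/\bD$ are non-trivial, both over $\R$ and over $\C$.
\end{Cor}

\begin{proof}
Take $S$ and $C$ as in Theorem \ref{Tmain}, and an isomorphism $\phi:H_3(C)\to H_3(O_S)$. The Zorn algebra $C$ is Zariski-locally split, so the sheaf $\bI$ of isomorphisms $O_S\to C$ is a $\bG$-torsor over $S$. The map $\bI\to\bF_S$, $f\mapsto\phi\circ H_3(f)$, is $\bG$-equivariant. It therefore defines a point $z\in(\bF/\bG)(S)$ and identifies $\bI$ with the fibre of $\bF\to\bF/\bG$ at $z$. The fibre of $\bF\wedge^{\bG}\bD$ at $z$ is then $\bI\wedge^{\bG}\bD$.

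Let $\bD$ act on $\Oc$ through its first component; this extends the action of $\bG$. The module associated with $\bI\wedge^{\bG}\bD$ is then $\bI\wedge^{\bG}O_S\simeq C$, which is not free. Hence the first torsor is non-trivial over $\C$, and so also over $\R$. The map $(g,d)\mapsto(g\bG,gd)$ identifies it with the pull-back of the second torsor along $\bF/\bG\to\bF/\bD$. Thus the second is non-trivial as well.
\end{proof}

\begin{Rk}
The real example in \cite{Als} is the twist of $\Oc$ by $\bF\to\bF/\bG$, over the coordinate ring of $\bF/\bG$. Its pull-back along $z$ is $C$, so that octonion algebra is not stably free either.
\end{Rk}

\end{document}
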